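\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Prim{\operatorname{Prim}}
\def\her{\operatorname{her}}
\def\supp{\operatorname{supp}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theo]{Example}

\begin{document}
\title[Glimm Halving and Pure Infiniteness]{Glimm Halving and Pure
Infiniteness for the $C^*$-Algebras of \'Etale Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We prove that weak and strong pure infiniteness coincide for every reduced
twisted Hausdorff \'etale groupoid $C^*$-algebra, exact or not, whose ideals
are determined by the unit space. We also solve the Global Glimm Problem for
these algebras when the groupoid is strongly effective and the twist is of
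finite type, and for all separable topological graph algebras.
\end{abstract}

\addtocounter{section}{-1}

\section{Introduction}

This article concerns two local-to-global problems on the primitive ideal
space of a $C^*$-algebra. We treat them for the reduced algebra
$A=C^*_r(G,\Sigma)$ of a twisted Hausdorff \'etale groupoid, assuming that
$C_0(G^{(0)})$ separates the ideals of $A$. There are two main results.
Theorem \ref{infinite} says that if $A$ is weakly purely infinite then it is
strongly purely infinite. No exactness, amenability or freeness is assumed.
Theorem \ref{glimm} says that, for a strongly effective groupoid with a twist
of finite type (for instance, with no twist), $A$ has the Global Glimm Property
exactly when it is nowhere scattered, and exactly when no orbit has an isolated
point. Neither theorem restricts the dimension of the unit space or of
$\Prim(A)$.

The ideal structure of the algebra of a countable directed graph is completely
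known. Hong and Szyma\'nski listed its primitive ideals
\cite[Corollary 2.11]{hs}, and they characterized the purely infinite graph
algebras in \cite{hs2}. They proposed graph algebras as models for the
non-simple purely infinite $C^*$-algebras of Kirchberg and R{\o}rdam
\cite{kr1,kr2}. Pure infiniteness of a non-simple algebra comes in a weak, an
ordinary and a strong form, and it is the strong form that classification
requires. Kirchberg and R{\o}rdam asked whether the three agree
\cite[Question 9.5]{kr2}; see also \cite[Problem LXXII]{stw}. They proved this
for simple algebras and for algebras of real rank zero, and Pasnicu and
R{\o}rdam proved it for algebras with the ideal property
\cite[Proposition 2.14]{pr}. Elliott and Rouzbehani passed from the weak to the
ordinary form in topological dimension zero \cite{elro}. A recent preprint of
OpenAI shows that the ordinary form always implies the strong one, and that the
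weak form implies the ordinary one for exact algebras
\cite[Theorems 1.1 and 1.2]{oai}. That preprint leaves the non-exact case of the
latter implication open. It is this case that we settle for groupoid algebras
with ideal separation.

The link between the weak and the ordinary form is a global version of Glimm's
halving lemma \cite[Proposition 4.15]{kr2}. In a nowhere scattered algebra,
every hereditary subalgebra contains a square-zero element which is non-zero
near a prescribed point of its primitive ideal space. The Global Glimm Problem
asks whether one such element can serve a whole compact set of primitive ideals
(cf. the survey \cite{v}). Blanchard and Kirchberg gave a positive answer for
finite-dimensional Hausdorff primitive ideal spaces \cite{bk}, Elliott and
R{\o}rdam for real rank zero \cite{er}, Antoine, Perera, Robert and Thiel for
stable rank one \cite{aprt}, and Ng, Thiel and Vilalta for topological dimension
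zero \cite{ntv}. The last result covers the algebras of directed graphs. It does
not cover those of topological graphs or of homeomorphisms, whose primitive
ideal spaces may be infinite-dimensional. Thiel and Vilalta translated the
problem into the language of the Cuntz semigroup \cite{tv2}. The Global Glimm
Property is also a hypothesis of the pureness criteria in
\cite[Theorem B]{aptv} and \cite[Corollary 4.5]{t}, and Theorem \ref{glimm}
allows one to check it by looking at orbits.

Pure infiniteness of crossed products and groupoid algebras has a large
literature of its own. It includes the work of R{\o}rdam and Sierakowski
\cite{ros}, Brown, Clark and Sierakowski \cite{bcs}, B\"onicke and Li \cite{bl},
Rainone and Sims \cite{rs}, Ma \cite{ma}, and Kwa\'sniewski and Meyer \cite{km}.
Typically, those papers deduce pure infiniteness from paradoxical decompositions
or from proper infiniteness of functions on the unit space. In Theorem
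\ref{infinite} only a fixed matrix amplification of each element is assumed
to be properly infinite.

Our plan is the one used for exact algebras in \cite{oai}. We perturb a given
element so that it survives in every quotient from a compact subset of
$\Prim(A)$, and we build square-zero elements from such perturbations. The new
point is the source of the perturbations. In place of exactness we use elements
whose support leaves a given compact subset of $G$ over every relevant closed
invariant set. This is also the limit of the method, since it needs the
coefficients on $G$ to detect all ideals. We have not been able to answer the
question of Kirchberg and R{\o}rdam for arbitrary $C^*$-algebras, and we make no
claim about the Global Glimm Problem in general.

The article has four further sections. In \S1 we fix notation and state the
results quoted from elsewhere. In \S2 we isolate the perturbation property,
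derive global halving from it (cf. Lemma \ref{halving}), and prove Theorem
\ref{glimm}. Topological graphs are treated in Corollary \ref{graphs}. In \S3 we
allow arbitrary twists and isotropy, and prove Theorem \ref{infinite}. The main
step there turns the absence of invariant measures into an element of large
support (cf. Lemma \ref{spread}). Three examples are given in \S4.

\section{Preliminaries on ideals and groupoid algebras}

Ideals are closed and two-sided, and compact sets need not be Hausdorff. For an
element $x$ of a $C^*$-algebra $A$ we write
$$ U(x)=\{P\in\Prim(A):x\notin P\}. $$
For a matrix $x$ over $A$, $U(x)$ is the union of the sets $U(x_{ij})$. An
element $y$ lies in the ideal generated by $x$ if and only if
$U(y)\subseteq U(x)$. The function $P\mapsto\|x+P\|$ is lower semicontinuous, the
sets $\{P:\|x+P\|\geq\delta\}$ with $\delta>0$ are compact, and every point of
$\Prim(A)$ has a base of compact neighbourhoods \cite[\S3.3]{d}. This gives the
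following.
\begin{description}
\item[(P1)] If $K\subseteq U(x)$ is compact then $\inf_{P\in K}\|x+P\|>0$. Hence
$K\subseteq U(x')$ for all $x'$ close to $x$. If $x\geq0$ then
$K\subseteq U((x-\delta)_+)$ for some $\delta>0$.
\end{description}

We write $\her(a)$ for the hereditary subalgebra generated by a positive element
$a$, and $a^{\oplus m}$ for the diagonal matrix with $m$ copies of $a$. For
$a\in M_k(A)_+$ and $b\in M_l(A)_+$, the Cuntz relation $b\precsim a$ means that
$b$ is a limit of elements $z^*az$ with $z\in M_{k,l}(A)$. If $\|a-b\|<\delta$
then $(b-\delta)_+\precsim a$. If $b\precsim a$ and $\delta>0$ then
$(b-\delta/2)_+=z^*az$ for some $z$ \cite[\S2]{kr1}. Put $d=a^{1/2}z\phi(b)$,
where $\phi$ is continuous and $\phi(t)=(t-\delta/2)^{-1/2}$ for $t\geq\delta$.
Then $d$ has the following property.
\begin{description}
\item[(P2)] If $b\precsim a$ and $\delta>0$ then there is
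$d\in\overline{aM_{k,l}(A)}$ such that $d^*dw=w=wd^*d$ for all
$w\in\her((b-\delta)_+)$.
\end{description}

The algebra $A$ is nowhere scattered if none of its hereditary subalgebras has a
finite-dimensional irreducible representation \cite[Theorem 3.1]{tv1}.
Equivalently, no irreducible representation of $A$ has a non-zero finite-rank
operator in its range. Glimm's lemma, which follows from Kadison transitivity
and the projectivity of the cone over $M_m$, then takes the following form (cf.
\cite[Proposition 4.10]{kr1} and \cite[Theorem 8.9]{tv1}).
\begin{description}
\item[(P3)] If $A$ is nowhere scattered, $a\in A_+$, $P\in U(a)$ and $m\geq1$,
then there is a $*$-homomorphism $C_0((0,1],M_m)\to\her(a)$ whose range is not
contained in $P$. In particular, $\her(a)\setminus P$ contains a square-zero
element, and $c^{\oplus m}\precsim a$ for some $c\in A_+\setminus P$.
\end{description}
The algebra $A$ has the Global Glimm Property if for all $a\in A_+$ and
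$\varepsilon>0$ there is $x\in\her(a)$ with $x^2=0$ such that
$(a-\varepsilon)_+$ lies in the ideal generated by $x$. This property implies
that $A$ is nowhere scattered \cite{tv2}.

A positive matrix $a$ is properly infinite if $a\oplus a\precsim a$. We say that
$A$ is pi-$n$ if $a^{\oplus n}$ is properly infinite for every $a\in A_+$. It is
weakly purely infinite if it is pi-$n$ for some $n$, and purely infinite if it
is pi-$1$. A comparison of ranks shows that a weakly purely infinite algebra is
nowhere scattered. From \cite[Proposition 3.5]{kr1} we have the following.
\begin{description}
\item[(P4)] If $A$ is pi-$n$, $a,b\in A_+$ and $U(b)\subseteq U(a)$, then
$b^{\oplus m}\precsim a^{\oplus n}$ for all $m$.
\end{description}
Finally, $A$ is strongly purely infinite if for all $a,b\in A_+$ and
$\varepsilon>0$ there are $x,y\in A$ such that $x^*a^2x-a^2$, $y^*b^2y-b^2$ and
$x^*aby$ have norm less than $\varepsilon$. This implies pure infiniteness
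\cite{kr2}. Conversely, every purely infinite $C^*$-algebra is strongly purely
infinite \cite[Theorem 1.1]{oai}.

Throughout, $G$ is a locally compact Hausdorff \'etale groupoid with unit space
$X$ and range and source maps $r,s$. For $Y\subseteq X$ we put
$G|_Y=r^{-1}(Y)\cap s^{-1}(Y)$ and $[Y]=r(s^{-1}(Y))$. Thus $[u]$ is the orbit of
$u\in X$, and $Y$ is invariant if $[Y]=Y$. An open bisection $B$ induces a
homeomorphism $\theta_B:s(B)\to r(B)$. A Radon measure on $X$ is invariant if
all the maps $\theta_B$ preserve it. The groupoid is effective if the interior
of its isotropy is $X$, and strongly effective if $G|_Y$ is effective for every
closed invariant $Y$.

Let $\Sigma$ be a twist over $G$ and $L$ the associated Hermitian line bundle
over $G$; see \cite{ren}. We call $\Sigma$ of finite type if $L$ has finitely
many continuous sections without a common zero. This holds for the trivial
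twist and for twists given by continuous $2$-cocycles. It holds for all twists
when $G$ is second countable and $X$ is finite-dimensional.

The algebra $A=C^*_r(G,\Sigma)$ is the completion of the convolution algebra
$C_c(G,L)$ with respect to the regular representations $\lambda_u$ on
$\ell^2(s^{-1}(u),L)$, $u\in X$. We regard each $x\in A$ as a continuous section
of $L$, with $|x(\gamma)|\leq\|x\|$. The matrix entries of $\lambda_u(x)$ have
moduli $|x(\gamma\eta^{-1})|$, and
\begin{equation}\label{diagonal}
(x^*x)(u)=\sum_{s(\gamma)=u}|x(\gamma)|^2,\qquad
(xx^*)(u)=\sum_{r(\gamma)=u}|x(\gamma)|^2 .
\end{equation}
If $a\geq0$ then $|a(\gamma)|^2\leq a(r(\gamma))a(s(\gamma))$. Restriction to $X$
is a conditional expectation $E:A\to C_0(X)$. For open $O\subseteq X$ we write
$A_O=\overline{C_0(O)AC_0(O)}$. This hereditary subalgebra contains
$C_c(G|_O,L)$, and its elements vanish outside $G|_O$.

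Each closed invariant $Y\subseteq X$ determines an ideal
$$ I_Y=\{x\in A:x=0\text{ on }G|_Y\}=\bigcap_{u\in Y}\ker\lambda_u. $$
We say that $(G,\Sigma)$ has ideal separation if distinct ideals of $A$ have
distinct intersections with $C_0(X)$. Each such intersection equals
$C_0(X\setminus Y)=I_Y\cap C_0(X)$ for a closed invariant $Y$, so ideal
separation means that every ideal is of the form $I_Y$. It holds, for instance,
for untwisted amenable strongly effective groupoids. See \cite{bl,km} for more
general criteria and \cite{kklru} for a characterization in the untwisted case.
Under this hypothesis we write a primitive ideal as $P=I_{Y_P}$, and then
\begin{equation}\label{detect}
P\in U(x)\iff x(\gamma)\neq0\text{ for some }\gamma\in G|_{Y_P}.
\end{equation}
For open $O\subseteq X$, the set $U(O)=\{P:Y_P\cap O\neq\emptyset\}$ is the union
of the sets $U(f)$ with $f\in C_c(O)_+$, and so it is open.

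\section{The Global Glimm Property}

In this section we reduce global halving to a perturbation property, and then
verify that property for twists of finite type. The reduction is valid in any
$C^*$-algebra $A$.

\begin{definition}\label{flexible}
Let $V$ be a closed subspace of $M_m(A)$. A compact set $K\subseteq\Prim(A)$ is
$V$-flexible if for all $x\in M_m(A)$ and $\varepsilon>0$ there is $w\in V$ with
$\|w\|<\varepsilon$ and $K\subseteq U(x+w)$. The algebra $A$ is flexible if, for
every $a\in A_+$, each compact subset of $U(a)$ is $\her(a)$-flexible.
\end{definition}

\begin{lemma}\label{local}
Let $A$ be a $C^*$-algebra and $K\subseteq\Prim(A)$ a compact set.
\begin{enumerate}
\item If every point of $K$ has a $V$-flexible compact neighbourhood then $K$ is
$V$-flexible.
\item Let $a\in A_+$, $b\in M_m(A)_+$, $b\precsim a$ and $\delta>0$. If $K$ is
$\her((b-\delta)_+)$-flexible then it is $\her(a)$-flexible.
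\item If $A$ is flexible, $a,b\in A_+$ and $K\subseteq U(a)\cap U(b)$, then $K$
is $\overline{aAb}$-flexible.
\end{enumerate}
\end{lemma}
\begin{proof}
Ad 1. Cover $K$ by $V$-flexible compact sets $K_1,\ldots,K_q$. Choose
$w_1,\ldots,w_q\in V$ in turn, of norm less than $\varepsilon/q$, with
$K_j\subseteq U(x+w_1+\cdots+w_j)$. By (P1), we may take $w_j$ so small that
this open set still contains $K_1\cup\cdots\cup K_{j-1}$. The sum of the $w_j$
is the required element.

Ad 2. Take $d$ as in (P2). For $x\in A$ and $w\in\her((b-\delta)_+)$ we have
$dwd^*\in\her(a)$ and $d^*(x+dwd^*)d=d^*xd+w$. There are arbitrarily small $w$
with $K\subseteq U(d^*xd+w)$, and for these $K\subseteq U(x+dwd^*)$.

Ad 3. Let $P\in K$. Since $P$ is prime, there is
$z\in\overline{aAb}\setminus P$. Choose $\delta>0$ with
$c=(z^*z-\delta)_+\notin P$. Put $d=z\phi(z^*z)$, where $\phi$ is continuous and
$\phi(t)=t^{-1/2}$ for $t\geq\delta$. For $x\in A$ and $w\in\her(c)$ we have
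$dw\in\overline{aAb}$ and $d^*(x+dw)=d^*x+w$. A compact neighbourhood of $P$
inside $U(c)$ is $\her(c)$-flexible, and so it is $\overline{aAb}$-flexible. Now
apply part 1.
\end{proof}

With $x=0$, part 3 gives an element of $\overline{aAb}$ which is non-zero over
$K$. This is essentially the ideal-filteredness of \cite{tv2}. We use the freedom
to choose $x$ in order to multiply local solutions without making their product
vanish.

\begin{lemma}\label{halving}
Let $A$ be flexible and nowhere scattered. For every $a\in A_+$ and every
compact $K\subseteq U(a)$ there is $x\in\her(a)$ with $x^2=0$ and
$K\subseteq U(x)$. In particular, $A$ has the Global Glimm Property.
\end{lemma}
\begin{proof}
We may assume $K\neq\emptyset$. Put $B=\her(a)$. For $Q\in U(a)$ let $\pi_Q$ be an
irreducible representation of $B$ with kernel $Q\cap B$, extended to the
unitization of $B$. The operator $\pi_Q(a)$ is injective, because $a$ is
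strictly positive in $B$.

Given $P\in K$, use (P3) to find $z\in B$ with $z^2=0$ and $\|z+P\|>1$. Put
$$ g=(1-z^*z)_+\,a\,(1-z^*z)_+\in B_+ . $$
For $Q\in U(a)$ the operator $\pi_Q(z)$ has a non-zero kernel. Hence
$\pi_Q((1-z^*z)_+)\neq0$, and so $\pi_Q(g)\neq0$. On the other hand, $\pi_Q(g)$
has a non-zero kernel whenever $\|z+Q\|>1$, and this condition defines an open
neighbourhood of $P$. By compactness we obtain $g_1,\ldots,g_q\in B_+$ such that
$K\subseteq U(g_j)$ for all $j$, while for each $Q\in K$ at least one
$\pi_Q(g_j)$ is not invertible.

Next we construct $y_1,\ldots,y_q\in B_+$ such that $K\subseteq U(y_j)$, and
such that invertibility of $\pi_Q(y_j)$ implies that of
$\pi_Q(g_1),\ldots,\pi_Q(g_j)$. Let $y_1=g_1$. Suppose $y=y_{j-1}$ is given, and
write $g=g_j$. By (P1) there is $\delta>0$ with
$K\subseteq U((y-\delta)_+)\cap U((g-\delta)_+)$. Lemma \ref{local}(3) gives
$$ w\in\overline{(y-\delta)_+A(g-\delta)_+},\qquad \|w\|<\delta^2,\qquad
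   K\subseteq U(yg+w). $$
Let $\phi(t)=1/\max(t,\delta)$ and $e=\phi(y)w\phi(g)\in B$. Then $\|e\|<1$ and
$yeg=w$. Put
$$ v=y(1+e)g=yg+w,\qquad y_j=v^*v. $$
Then $K\subseteq U(y_j)$. Suppose that $\pi_Q(y_j)$ is invertible, so that
$\pi_Q(v)$ is bounded below. Then the positive operator $\pi_Q(g)$ is bounded
below, hence invertible. As $1+e$ is invertible, $\pi_Q(y)$ is bounded below and
hence invertible as well. This completes the induction.

Now put $y=y_q$ and choose $\delta>0$ with $K\subseteq U((y-\delta)_+)$. The
elements
$$ b_1=(y-\delta)_+,\qquad b_2=(\delta-y)_+\,a\,(\delta-y)_+ $$
of $B_+$ are orthogonal. For $Q\in K$ the spectrum of $\pi_Q(y)$ contains $0$,
and therefore $\pi_Q(b_2)\neq0$. Lemma \ref{local}(3) provides
$x\in\overline{b_1Ab_2}\subseteq B$ with $K\subseteq U(x)$, and $x^2=0$ since
$b_2b_1=0$. The last assertion follows on taking
$K=\{P:\|a+P\|\geq\varepsilon\}$.
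\end{proof}

From now on $A=C^*_r(G,\Sigma)$. Both main theorems rest on the next lemma. Its
second hypothesis involves no estimate on $w$. None is needed, because a
preliminary perturbation makes the relevant coefficients vanish exactly.

\begin{lemma}\label{escape}
Let $(G,\Sigma)$ have ideal separation. Suppose that there is $m\geq1$ with the
following two properties.
\begin{description}
\item[(E1)] For all $a\in A_+$ and $P\in U(a)$ there is
$f\in C_c(X)_+\setminus P$ with $f^{\oplus m}\precsim a$.
\item[(E2)] For every open $O\subseteq X$, compact $K\subseteq U(O)$ and compact
$C\subseteq G$, there is $w\in M_m(A_O)$ which, for each $P\in K$, is non-zero at
some point of $G|_{Y_P}\setminus C$.
\end{description}
Then $A$ is flexible.
\end{lemma}
\begin{proof}
Let $a\in A_+$ and $P\in U(a)$, and take $f$ as in (E1). Choose $\delta>0$ such
that $O=\{u:f(u)>2\delta\}$ meets $Y_P$, and let $K\subseteq U(O)$ be a compact
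neighbourhood of $P$. Put $V=\her((f^{\oplus m}-\delta)_+)$. By parts 1 and 2 of
Lemma \ref{local}, it is enough to show that $K$ is $V$-flexible.

Let $x\in M_m(A)$ and $\varepsilon>0$. Choose $x_0\in M_m(C_c(G,L))$ with
$\|x-x_0\|<\varepsilon/2$, and let $C$ be its support. The function
$g=\min(1,(f-\delta)_+/\delta)$ equals $1$ on $O$. Thus
$w_0=g^{\oplus m}(x_0-x)g^{\oplus m}$ lies in $V$, has norm less than
$\varepsilon/2$, and $x+w_0$ agrees with $x_0$ on $G|_O$. Take
$w\in M_m(A_O)\subseteq V$ as in (E2), scaled so that $\|w\|<\varepsilon/2$. For
$Q\in K$ there is $\gamma\in G|_{Y_Q}\setminus C$ with $w(\gamma)\neq0$. Then
$\gamma\in G|_O$, and so
$$ (x+w_0+w)(\gamma)=x_0(\gamma)+w(\gamma)=w(\gamma)\neq0. $$
Hence $K\subseteq U(x+w_0+w)$ by (\ref{detect}).
\end{proof}

The following compression argument is standard (cf. \cite{bcs,km}). We include it
because we need the comparison in $A$ itself rather than in a quotient.

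\begin{lemma}\label{compress}
Let $G$ be strongly effective, $Y\subseteq X$ closed and invariant, and
$a\in A_+\setminus I_Y$. Then $f\precsim a$ for some
$f\in C_c(X)_+\setminus I_Y$.
\end{lemma}
\begin{proof}
Since $a$ is positive, $E(a)$ does not vanish identically on $Y$. Choose
$\delta>0$ such that $W=\{u\in Y:a(u)>2\delta\}$ is non-empty, and
$a_0\in C_c(G,L)$ with $\|a-a_0\|<\delta$. The support $D$ of $a_0-E(a_0)$ is a
finite union of compact subsets of open bisections disjoint from $X$. For each
of these compact sets, the points of $Y$ having isotropy in it form a closed
set. This set has empty interior in $Y$, because $G|_Y$ is effective. So some
$u\in W$ has no isotropy in $D$.

By compactness, $u$ has an open neighbourhood $O$ in $X$ with
$G|_O\cap D=\emptyset$. Take $h\in C_c(O)$ with $0\leq h\leq1$ and $h(u)=1$. Then
$h(a_0-E(a_0))h=0$, whence $\|hah-hE(a)h\|<2\delta$. The function
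$f=(hE(a)h-2\delta)_+$ satisfies $f\precsim hah\precsim a$ and $f(u)>0$.
\end{proof}

\begin{theo}\label{glimm}
Let $G$ be a strongly effective, locally compact Hausdorff \'etale groupoid and
$\Sigma$ a twist of finite type over $G$. Suppose that $(G,\Sigma)$ has ideal
separation. Then the following are equivalent.
\begin{enumerate}
\item $C^*_r(G,\Sigma)$ has the Global Glimm Property.
\item $C^*_r(G,\Sigma)$ is nowhere scattered.
\item No orbit, with the topology inherited from $X$, has an isolated point.
\end{enumerate}
\end{theo}
\begin{proof}
The implication $1\Rightarrow2$ holds for all $C^*$-algebras.

$2\Rightarrow1$. Let $\sigma_1,\ldots,\sigma_m$ be continuous sections of $L$
without a common zero. By Lemmas \ref{halving} and \ref{escape} it suffices to
check (E1) and (E2) for this $m$. Condition (E1) follows from (P3) and Lemma
\ref{compress}.

Let $O$, $K$ and $C$ be as in (E2). Take $P\in K$ and $u\in Y_P\cap O$. The set
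$s^{-1}(u)\cap r^{-1}(O)$ is infinite, since otherwise $\lambda_u(A_O)$ would be
non-zero and finite-dimensional. As $s^{-1}(u)\cap C$ is finite, there is a
function $\phi\in C_c(G|_O\setminus C)_+$ which is not identically zero on
$G|_{Y_P}$. The same is then true on $G|_{Y_Q}$ for all $Q$ in the open
neighbourhood $\bigcup_iU(\phi\sigma_i)$ of $P$. Finitely many such
neighbourhoods cover $K$. Let $\psi$ be the sum of the corresponding functions
$\phi$. They are non-negative, so no cancellation occurs, and
$w=\psi\sigma_1\oplus\cdots\oplus\psi\sigma_m$ satisfies (E2).

$2\Rightarrow3$. Suppose that $O\cap[u]=\{u\}$ with $O$ open. Then $u$ is
isolated in $Y=\overline{[u]}$. Since $G|_Y$ is effective, $u$ has trivial
isotropy. Hence $\lambda_u(A_O)\cong\C$, and $A$ is not nowhere scattered.

$3\Rightarrow2$. Suppose that $\pi(a)$ has non-zero finite rank for some
$a\in A_+$ and some irreducible representation $\pi$ with kernel $P$. Lemma
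\ref{compress} gives $f\in C_c(X)_+\setminus P$ with $f\precsim a$, so $\pi(f)$
also has finite rank. The representation of $C_0(Y_P)$ induced by $\pi$ is
faithful. Therefore $\{u\in Y_P:f(u)>0\}$ is finite and non-empty, and each of its
points is isolated in its orbit.
\end{proof}

Let $X$ be second countable and let $T$ be a local homeomorphism from an open
subset of $X$ into $X$. The groupoid
$$ G_T=\{(u,k-l,v):k,l\geq0,\ T^ku=T^lv\} $$
is amenable \cite{ren2}. The algebra of every second countable topological graph
in the sense of Katsura \cite{kat} is of the form $C^*(G_T)$ \cite{y}. For these
algebras no hypothesis on isotropy or on ideals is needed.

\begin{cor}\label{graphs}
The algebra $C^*(G_T)$ has the Global Glimm Property if and only if it is nowhere
scattered, and this happens if and only if no orbit of $G_T$ has an isolated
point.
\end{cor}
\begin{proof}
If $O\cap[u]=\{u\}$ with $O$ open then $\lambda_u(A_O)$ is non-zero and
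commutative, because the isotropy group of $u$ embeds in $\Z$. So $A$ is not
nowhere scattered, and it fails the Global Glimm Property.

Suppose that no orbit has an isolated point. If $G_T|_Y$ were not effective for
some closed invariant $Y$, we would have $T^k=T^l$ with $k>l$ on a non-empty
relatively open $W\subseteq Y$. Then $T^l(W)$ would be a relatively open set of
periodic points. An orbit contains at most one cycle, so each point of $T^l(W)$
would be isolated in its orbit. Thus $G_T$ is strongly effective. Being amenable,
it has ideal separation \cite{bl}, and Theorem \ref{glimm} applies.
\end{proof}

Free actions of exact groups have ideal separation \cite{s}, so we also obtain
the following.

\begin{cor}\label{actions}
Let a countable exact group $\Gamma$ act freely on a locally compact Hausdorff
space $X$. Then $C_0(X)\rtimes_r\Gamma$ has the Global Glimm Property if and only
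if no orbit is discrete.
\end{cor}

\section{Pure infiniteness}

We now allow an arbitrary twist and arbitrary isotropy, and verify (E2) for
weakly purely infinite algebras. The proof of Theorem \ref{glimm} added
non-negative functions, and this is no longer possible, as sections of $L$ may
cancel. The substitute is a positive element of large norm all of whose
coefficients are small.

In the next three lemmas $H$ is a locally compact Hausdorff \'etale groupoid
with unit space $\Omega$, and $L$ is the line bundle of a twist over $H$. We make
the following assumption.
\begin{description}
\item[(N)] There is no non-zero invariant Radon measure on $\Omega$, and
$O\subseteq\Omega$ is a non-empty open set which meets every orbit and has
compact closure $Z$.
\end{description}
The first two lemmas form a version of Tarski's alternative. Related statements
are obtained from type semigroups in \cite{ros,rs,bl,ma}. We give a direct proof
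of the form we need.

\begin{lemma}\label{transport}
Assume {\rm(N)}. There are open bisections $B_1,\ldots,B_q$, over each of which
$L$ is trivial, and functions $g_l\in C_c(s(B_l))_+$ such that
$r(B_l)\subseteq O$ and
$$ \sum_lg_l=1\ \text{ on }Z,\qquad
   \sum_lg_l\circ\theta_{B_l}^{-1}<\tfrac18\ \text{ on }\Omega. $$
\end{lemma}
\begin{proof}
All functions are extended by zero. For $f\in C_c(\Omega)_+$ let
$\mathcal T(f)\subseteq C_c(O)_+$ be the set of all finite sums
$\sum_lg_l\circ\theta_{B_l}^{-1}$, where the $B_l$ are open bisections with range
in $O$, $g_l\in C_c(s(B_l))_+$, and $\sum_lg_l=f$. A partition of unity shows
that $\mathcal T(f)\neq\emptyset$. We have $\mathcal T(tf)=t\mathcal T(f)$ for
$t\geq0$, and
$$ \mathcal T(f+f')=\mathcal T(f)+\mathcal T(f'). $$
For the inclusion from left to right, split each $g_l$ into the continuous
functions $g_lf/(f+f')$ and $g_lf'/(f+f')$. In particular $\mathcal T(f)$ is
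convex. If $B$ is an open bisection and $f\in C_c(s(B))_+$ then
$\mathcal T(f\circ\theta_B^{-1})=\mathcal T(f)$, as one sees on replacing $B_l$ by
$B_lB^{-1}$.

Fix $\chi\in C_c(\Omega)_+$ equal to $1$ on $Z$. Suppose that $\mathcal T(\chi)$
misses the open convex set $\{\phi\in C(Z,\R):\phi<1/8\}$. A separating
functional is bounded above on this set, hence positive. So there is a
probability measure $\nu$ on $Z$ with $\nu(\phi)\geq1/8$ for all
$\phi\in\mathcal T(\chi)$. Then
$$ \mu(f)=\inf\{\nu(\phi):\phi\in\mathcal T(f)\} $$
is finite, additive, positively homogeneous and invariant on $C_c(\Omega)_+$, and
$\mu(\chi)\geq1/8$. This contradicts (N). Hence some element of
$\mathcal T(\chi)$ is everywhere less than $1/8$. Subdividing its functions $g_l$
by partitions of unity, we may assume that $L$ is trivial over each $B_l$.
\end{proof}

\begin{lemma}\label{matrix}
Assume {\rm(N)}. There is $N\geq1$ with the following property. For every
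$k\geq1$ there is $v\in M_N(C_c(r^{-1}(O),L))$ such that:
\begin{enumerate}
\item for each $y\in\Omega$ and each $i$, at most one pair $(\gamma,j)$ satisfies
$r(\gamma)=y$ and $v_{ij}(\gamma)\neq0$;
\item $\sum_i\sum_{s(\gamma)=x}|v_{ij}(\gamma)|^2=1$ for all $x\in Z$ and all
$j$;
\item $|v_{ij}(\gamma)|^2\leq2^{-k}$ for all $i,j$ and $\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $B_l$ and $g_l$ from Lemma \ref{transport}, write $\theta_l=\theta_{B_l}$,
and let $N=12q+4$. Put
$$ \alpha_l=2N\sum_{l'\leq l}g_{l'},\qquad
   \beta_l=2N\sum_{l'\leq l}g_{l'}\circ\theta_{l'}^{-1}\qquad(0\leq l\leq q). $$
For $1\leq l\leq q$, $1\leq j\leq2N$ and $x\in s(B_l)$ define
$$ t_{lj}(x)=j-\alpha_{l-1}(x),\qquad
   p_{lj}(x)=2\big(t_{lj}(x)+\beta_{l-1}(\theta_lx)+3l\big). $$
For $1\leq i\leq N$ consider the open set
$$ W_{lji}=\{x\in s(B_l):-1<t_{lj}(x)<2Ng_l(x)+1,\ |p_{lj}(x)-i|<1\}. $$
If $y=\theta_lx$ then $2Ng_l(x)=\beta_l(y)-\beta_{l-1}(y)$. So the condition on
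$t_{lj}(x)$ says that
\begin{equation}\label{slots}
\beta_{l-1}(y)+3l-1<\tfrac12p_{lj}(x)<\beta_l(y)+3l+1.
\end{equation}

For each $j$, the sets $W_{lji}$ cover $Z$. Indeed, if $x\in Z$ then
$\alpha_0(x)=0$ and $\alpha_q(x)=2N$, so $\alpha_{l-1}(x)<j\leq\alpha_l(x)$ for
some $l$. Then $0<t_{lj}(x)\leq2Ng_l(x)$. Since $\beta_q<N/4$, inequality
(\ref{slots}) gives $4<p_{lj}(x)<N/2+6q+2=N$. Thus $x\in W_{lji}$ for an integer
$i$ nearest to $p_{lj}(x)$.

For each $i$, the sets $\theta_l(W_{lji})$, indexed by the pairs $(l,j)$, are
disjoint. Indeed, let $x\in W_{lji}$ and $x'\in W_{l'j'i}$ with
$\theta_lx=\theta_{l'}x'$. Then $|p_{lj}(x)-p_{l'j'}(x')|<2$. If $l\neq l'$ then
(\ref{slots}) shows that this difference exceeds $2$. So $l=l'$ and $x=x'$. The
difference now equals $2|j-j'|$, and hence $j=j'$.

Choose $\phi_{lji}\in C_c(W_{lji})$ with values in $[0,1]$ such that
$\sum_{l,i}\phi_{lji}^2=1$ on $Z$ for every $j$. Let $\sigma_l$ be a continuous
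section of $L$ over $B_l$ of modulus one, and put
$$ S_{ij}=\sum_l(\phi_{lji}\circ s)\,\sigma_l,\qquad
   v_{ij}=\tfrac1{\sqrt2}(S_{ij}+S_{i,N+j})\quad(1\leq i,j\leq N). $$
By the disjointness just proved, for given $y$ and $i$ at most one triple
$(\gamma,l,j)$ with $r(\gamma)=y$ makes a non-zero contribution to the $i$-th row
of the $N\times2N$ matrix $S$. It follows that $v$ satisfies conditions 1--3 with
$k=1$.

Finally, suppose that $v$ and $v'$ satisfy conditions 1--3 with exponents $k$ and
$k'$. By condition 1, for given $y$ and $i$ there is at most one non-zero product
$v_{ih}(\gamma)v'_{hj}(\eta)$ with $r(\gamma)=y$ and $s(\gamma)=r(\eta)$. So
$vv'$ satisfies conditions 1 and 3 with exponent $k+k'$. For $x\in Z$, the sum in
condition 2 for $vv'$ equals
$$ \sum_h\sum_{s(\eta)=x}|v'_{hj}(\eta)|^2
   \sum_i\sum_{s(\gamma)=r(\eta)}|v_{ih}(\gamma)|^2=1, $$
because $r(\eta)\in O\subseteq Z$ whenever $v'_{hj}(\eta)\neq0$. Hence the
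$k$-th power of the matrix constructed above has the required properties.
\end{proof}

It is essential for the next lemma that $N$ does not depend on $k$.

\begin{lemma}\label{spread}
Assume {\rm(N)}, and let $C\subseteq H$ be compact. There is $h\in C_c(H|_O,L)$
which, for every $u\in\Omega$, is non-zero at some point of
$H|_{[u]}\setminus C$.
\end{lemma}
\begin{proof}
Cover $C$ by $M$ bisections. Take $N$ from Lemma \ref{matrix}, choose $k$ with
$2^k>MN^2$, and let $v$ be the corresponding matrix. Put
$$ h=\sum_{i,j}v_{ij}v_{ij}^*\in C_c(H|_O,L). $$
By (\ref{diagonal}) and conditions 1 and 3, we have $h(y)\leq N2^{-k}$ for all
$y\in\Omega$. Since $h$ is positive, $|h(\gamma)|\leq N2^{-k}$ for all
$\gamma\in H$.

Every orbit meets $O$, so we may assume that $u\in O$. By condition 2 there is $i$
with $\sum_{s(\gamma)=u}|v_{i1}(\gamma)|^2\geq1/N$. Therefore
$$ \|\lambda_u(h)\|\geq\|\lambda_u(v_{i1})\|^2\geq1/N. $$
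If $h$ vanished on $H|_{[u]}\setminus C$, each row and each column of the matrix
of $\lambda_u(h)$ would have at most $M$ non-zero entries. The Schur test would
then give $\|\lambda_u(h)\|\leq MN2^{-k}<1/N$, a contradiction.
\end{proof}

We return to $A=C^*_r(G,\Sigma)$. The compactness required in (N) usually fails
for the saturation of an open subset of $X$. We show that it holds over a
suitable closed invariant set. Off that set we find two open sets which no arrow
of $C$ joins, and weak pure infiniteness supplies an element connecting them.

\begin{lemma}\label{twocases}
If $(G,\Sigma)$ has ideal separation and $A$ is pi-$n$, then {\rm(E2)} holds with
$m=n+1$.
\end{lemma}
\begin{proof}
Let $O$, $K$ and $C$ be as in (E2). Since $K$ is compact, there are relatively
compact open sets $O_0,O_1$ with $K\subseteq U(O_0)$,
$\overline{O_0}\subseteq O_1$ and $\overline{O_1}\subseteq O$. Put
$$ D=r\big(C\cap s^{-1}(\overline{O_0})\big),\qquad O'=O\setminus D,\qquad
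   Y=X\setminus[O'],\qquad \Omega=Y\cap[O_1]. $$
The set $D$ is compact and contained in $[O_1]$. Thus $O'$ is open, $Y$ is closed
and invariant, and $\Omega$ is open and invariant in $Y$. No arrow of $C$ has its
source in $O_0$ and its range in $O'$. Since $Y\cap O\subseteq D$, the compact set
$Z_1=Y\cap\overline{O_1}$ lies in $\Omega$.

We claim that there is no non-zero invariant Radon measure on $\Omega$. If $\mu$
were one then, by (\ref{diagonal}) and invariance,
$\tau(a)=\int_\Omega E(a)\,d\mu$ would define a lower semicontinuous trace
$A_+\to[0,\infty]$. The associated dimension function
$d_\tau(a)=\lim_k\tau(a^{1/k})$ is additive on direct sums and monotone for
$\precsim$. The set $O_1\cap Y$ meets every orbit in $\Omega$ and lies in $Z_1$,
so $0<\mu(O_1\cap Y)<\infty$. Hence $0<d_\tau(f)<\infty$ for some
$f\in C_c(O_1)_+$. This is impossible, because
$f^{\oplus2n}\precsim f^{\oplus n}$.

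If $O_1\cap Y$ is empty, let $h=0$. Otherwise (N) holds for $H=G|_\Omega$ and the
open set $O_1\cap Y$. In that case apply Lemma \ref{spread} to the compact set
$C\cap G|_{Z_1}$. Since $G|_{O_1\cap Y}$ is closed in $G|_{O_1}$, the resulting
section extends to $h\in C_c(G|_{O_1},L)\subseteq A_O$. In both cases, for every
$u\in O_1\cap Y$ the section $h$ is non-zero at some point of
$G|_{[u]}\setminus C$.

Let $W$ be the set of $P\in\Prim(A)$ for which $h$ is non-zero at some point of
$G|_{Y_P}\setminus C$. It is open, being equal to $U(O'')$ for
$O''=s(\{\gamma\notin C:h(\gamma)\neq0\})$. If $P\in K$ and $Y_P\subseteq Y$ then
$Y_P$ meets $O_0\cap Y$, and so $P\in W$. Consequently the compact set
$K'=K\setminus W$ is contained in $U(O')\cap U(O_0)$.

By compactness there are $f'\in C_c(O')_+$, $f_0\in C_c(O_0)_+$ and $e\in A_+$
with
$$ K'\subseteq U(e)\subseteq U(f')\cap U(f_0). $$
Choose $\delta>0$ with $K'\subseteq U((e-\delta)_+)$. By (P4) we have
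$e\precsim(f')^{\oplus n}$ and $e\precsim f_0^{\oplus n}$. Let
$d',d_0\in M_{n,1}(A)$ be the columns given by (P2) for these two relations, and
put
$$ w'=d'(e-\delta)_+d_0^*\in M_n(A). $$
Then $(d')^*w'd_0=(e-\delta)_+$, and so $K'\subseteq U(w')$. The entries of $w'$
lie in $\overline{f'Af_0}\subseteq A_O$. They can be non-zero only at arrows from
$O_0$ to $O'$, so they vanish on $C$. By (\ref{detect}), for each $P\in K'$ the
matrix $w'$ is non-zero at some point of $G|_{Y_P}\setminus C$. Hence
$w=h\oplus w'$ satisfies (E2).
\end{proof}

\begin{theo}\label{infinite}
Let $G$ be a locally compact Hausdorff \'etale groupoid and $\Sigma$ a twist over
$G$. Suppose that $(G,\Sigma)$ has ideal separation. Then the following are
equivalent.
\begin{enumerate}
\item $C^*_r(G,\Sigma)$ is weakly purely infinite.
\item $C^*_r(G,\Sigma)$ is purely infinite.
\item $C^*_r(G,\Sigma)$ is strongly purely infinite.
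\end{enumerate}
\end{theo}
\begin{proof}
As recalled in \S1, conditions 2 and 3 are equivalent for all $C^*$-algebras, and
they imply condition 1. So suppose that $A$ is pi-$n$. Then $A$ is nowhere
scattered.

We first check (E1) for $m=n+1$. Let $a\in A_+$ and $P\in U(a)$. By (P3) there is
$c\in A_+\setminus P$ with $c^{\oplus n}\precsim a$. The ideal generated by $c$ is
$I_Y$ for some closed invariant $Y$, and $Y_P\not\subseteq Y$ because $c\notin P$.
Choose $f\in C_c(X\setminus Y)_+$ not identically zero on $Y_P$. Then $f\notin P$
and $U(f)\subseteq U(c)$, so $f^{\oplus m}\precsim c^{\oplus n}\precsim a$ by
(P4). Together with Lemmas \ref{twocases} and \ref{escape}, this shows that $A$ is
flexible.

We finish as in \cite[Proposition 4.15]{kr2}. Let $a\in A_+$, $\varepsilon>0$ and
$K=\{P:\|a+P\|\geq\varepsilon\}$. Put $c_0=a$. Given $c_{k-1}$ with
$K\subseteq U(c_{k-1})$, Lemma \ref{halving} gives a square-zero
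$x\in\her(c_{k-1})$ with $K\subseteq U(x)$. Let $c_k=x^*x$. Then
$K\subseteq U(c_k)$ and $c_k\oplus c_k\precsim x^*x+xx^*\precsim c_{k-1}$. Thus
$c_n^{\oplus n}\precsim a$. Since $U((a-\varepsilon)_+)\subseteq K\subseteq
U(c_n)$, (P4) yields
$$ (a-\varepsilon)_+\oplus(a-\varepsilon)_+\precsim c_n^{\oplus n}\precsim a. $$
Letting $\varepsilon\to0$ we obtain $a\oplus a\precsim a$.
\end{proof}

Every separable $C^*$-algebra with a Cartan subalgebra is of the form
$C^*_r(G,\Sigma)$, with the Cartan subalgebra corresponding to $C_0(X)$
\cite{ren}. This gives a statement in which no groupoid appears.

\begin{cor}\label{cartan}
Let $A$ be a separable $C^*$-algebra with a Cartan subalgebra that separates the
ideals of $A$. If $A$ is weakly purely infinite then it is strongly purely
infinite.
\end{cor}

\section{Examples}

The first example relates our results to the primitive ideals of graph algebras.
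The second shows that the halving in Theorem \ref{glimm} cannot in general be
carried out in the unit space. The third concerns non-exact algebras.

\begin{example}
Let $F$ be a countable directed graph. By \cite[Theorem 2.10]{hs}, the primitive
ideals of $C^*(F)$ which are not gauge-invariant form circles, one for each
maximal tail containing a loop with no exit in that tail. The infinite path
which runs around such a loop is isolated in its orbit under the shift. Each
circle therefore obstructs the Global Glimm Property. The proof of Corollary
\ref{graphs} uses the analogous fact for topological graphs: any failure of
strong effectiveness produces a point isolated in its orbit. For directed graphs
the equivalence of the Global Glimm Property with nowhere scatteredness also
follows from \cite{ntv}. For topological graphs the primitive ideal space need
not have a base of compact open sets.
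\end{example}

\begin{example}
Put $d_k=2^{k-1}$, and let $\Gamma=\bigoplus_{k\geq1}\Z/2$ act on
$X=\prod_{k\geq1}S^{d_k}$ by the antipodal maps of the factors. The action is
free. Its orbit closures are the fibres of the map
$X\to\prod_k\R P^{d_k}$, and these are Cantor sets. By Corollary \ref{actions},
$A=C(X)\rtimes\Gamma$ has the Global Glimm Property. Taking $a=1$, we see that $A$
contains a full square-zero element, and hence two orthogonal full positive
elements. Here $\Prim(A)=\prod_k\R P^{d_k}$ is connected and
infinite-dimensional.

No such pair exists in $C(X)$. This is the phenomenon found by Dranishnikov
\cite{dr}, and we recall the reason. Let $f\in C(X,\R)$, let
$\Gamma_k=(\Z/2)^k$, and fix all coordinates after the $k$-th. The non-constant
Fourier components of $f$ along the $\Gamma_k$-orbits form a section of a sum of
real line bundles over $\prod_{j\leq k}\R P^{d_j}$. The top Stiefel--Whitney class
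of this sum is the product of all non-zero linear forms in
$(\Z/2)[t_1,\ldots,t_k]/(t_j^{d_j+1})$. This product is the Moore determinant
$\det(t_i^{2^{j-1}})$, which equals $t_1^{d_1}\cdots t_k^{d_k}\neq0$. So the
section has a zero, and $f$ is constant on some $\Gamma_k$-orbit. By compactness,
$f$ is constant on some $\Gamma$-orbit. But the difference of two orthogonal full
positive functions would take both signs on every orbit.
\end{example}

\begin{example}
Let $\Gamma$ be a non-exact discrete group acting on a compact Hausdorff space
$X$, and suppose that $C(X)$ separates the ideals of $A=C(X)\rtimes_r\Gamma$. The
simplest instance is the product of a free minimal action with the trivial action
on a compact space $M$, for which $\Prim(A)=M$. Every non-zero quotient of $A$ has
the form $C(Y)\rtimes_r\Gamma$ and contains $C^*_r(\Gamma)$. So no non-zero
quotient of $A$ is exact, and \cite[Theorem 1.2]{oai} applies to none of them. By
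Theorem \ref{infinite}, $A$ is nevertheless strongly purely infinite as soon as it
is weakly purely infinite. The action need not be free, and $\Prim(A)$ need not be
Hausdorff.
\end{example}

\end{document}
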